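\documentclass[11pt, showpacs]{revtex4}
\usepackage{amsmath, amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\la{\langle}
\def\ra{\rangle}
\def\av{\mathop{\rm av}}

\begin{document}

\title{Unbounded nonadditivity of the entanglement of purification\\ of classical density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every purification of a non-product density matrix is entangled. The least entanglement needed is the entanglement of purification $E_P$, and the amount needed per copy for many copies is $E_P^\infty$. We prove that $E_P-E_P^\infty$ is unbounded, even for classical (diagonal) density matrices: for each $k\ge 64$, an explicit classical state on ${\rm poly}(k)$ bits has $E_P-E_P^\infty\ge\log_2 k-12$. Earlier violations of additivity were smaller than one ebit, and the classical case was open.
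\end{abstract}

\pacs{03.67.Mn, 03.65.Ud}
\maketitle

Entanglement is the resource behind teleportation \cite{tele}, dense coding \cite{dense} and entanglement-based cryptography \cite{ekert}. For a bipartite pure state $\psi$ its amount is the entropy $S(\psi)$ of either reduced state, and this amount adds up over independent copies. For density matrices it is much harder to choose a measure and to evaluate it.

Zhou \cite{zhou} proposed that every density matrix other than $\rho_A\otimes\rho_B$ contains entanglement, and left its quantification open. The proposal covers even the classical states
\beq
  \rho_{AB}\,=\,\sum_{x,y}P(x,y)\,|x\ra\la x|\otimes|y\ra\la y|\,. \label{classical}
\eeq
Under the standard definition \cite{werner} it is false, since shared random bits suffice to prepare these states. It is true of purifications: a state has a purification that is a product across $AA':BB'$ only if it is itself a product. The corresponding amounts are those of Terhal, Horodecki, Leung and DiVincenzo \cite{thld},
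\beq
  E_P(\rho)\,=\,\min_{\psi}S(\psi)\,, \hspace{10mm}
  E_P^\infty(\rho)\,=\,\lim_{n\to\infty}\frac1n E_P(\rho^{\otimes n})\,,
\eeq
where $\psi$ runs over the purifications of $\rho$ with finite-dimensional $A'$ and $B'$. The second quantity is the number of ebits per copy needed to prepare $\rho$ with negligible communication. We show that for the states (\ref{classical}) the two amounts can be arbitrarily far apart. Throughout, $\log$ has base 2.

\vspace{2mm}\noindent{\bf Theorem.} {\it For every integer $k\ge64$ there are an explicit state $\rho$ of the form (\ref{classical}), with $k^{O(1)}$ bits on each side, and an explicit number $E_0$, such that}
\beq
  E_0+\log k-9\,\le\,E_P(\rho)\,\le\,E_0+\log k+2\,, \hspace{10mm}
  E_P^\infty(\rho)\,\le\,E_0+3\,. \label{main}
\eeq
{\it In particular $E_P(\rho)-E_P^\infty(\rho)\ge\log k-12$.}\vspace{2mm}

The additivity of $E_P$ was asked about in \cite{thld}. Chen and Winter \cite{cw} found an upper bound on $E_P^\infty$ and numerical evidence of a gap for two-qubit Werner states. Krohn-Grimberghe \cite{krohn} announced a computer-assisted proof of that gap. Baghali Khanian and Negari \cite{kn} reported a counterexample to one of its lemmas, and proved nonadditivity analytically on a short interval of Werner states. These states are separable but not classical, and being two-qubit states they have gaps below one ebit. For classical states, nonadditivity was known for R\'enyi orders below 1 \cite{nk}, and the von Neumann case is stated as open in \cite{kn}. The theorem settles that case. To our knowledge it is also the first unbounded gap for states of any kind.

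We first construct $\rho$, and then give two proofs, one for the upper bounds in (\ref{main}) and one for the lower bound. We use two elementary lemmas, which are proved in the Appendix.

\vspace{2mm}\noindent{\bf Lemma 1.} {\it Let $\ell$ be a multiple of $(m+1)2^{m+1}$. There are $\ell\times\ell$ matrices $V$ and $U_h$ $(h\in\F_2^{m+1})$ over $\F_2$ such that $U_h$ is linear in $h$, $U_h$ is invertible for $h\ne0$, and ${\rm rank}(V+U_h)\le\ell/2$ for every $h$.}

\vspace{2mm}\noindent{\bf Lemma 2.} {\it If the unit vector $\psi=\sum_j v_j\psi_j$ is a superposition of orthonormal states $\psi_j$ of Schmidt rank at most $n_j$, then $S(\psi)\le\sum_j|v_j|^2\log(n_j/|v_j|^2)$.}\vspace{2mm}

Put $m=\lceil2\log k\rceil$ and $\epsilon=2^{-m}$. Let $\ell$ be the least multiple of $(m+1)2^{m+1}$ above $k^{C_0}$, where $C_0$ is a sufficiently large absolute constant. Define
\beq
  L=\frac{k\ell}{2}\,,\quad r_w=\frac{(k-w)\ell}{2}\,,\quad
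  \sigma^2=\frac1k\sum_{w=0}^{k-1}r_w^2\,,\quad \theta=\ell^{-7/4}\,,\quad
  \delta=\theta L\,,\quad E_0=L-\theta\sigma^2\,.
\eeq
The symbol $O(\cdot)$ hides an absolute constant. The symbols $\lesssim$ and $O^*(\cdot)$ hide a factor $k^C$, with $C$ absolute and independent of $C_0$. For example $1/\epsilon\lesssim1$, $L\lesssim\ell$ and $\delta\lesssim\ell^{-3/4}$. We take $C_0$ so large that each of the finitely many error terms $O^*(\ell^{-1/8})$ below is less than $1/(2k)$.

The label $x$ consists of $k$ blocks $(x_i,x_i')\in\F_2^{\ell}\times\F_2^{m+1}$, and so does $y$. Each side therefore has dimension $d=2^{k(\ell+m+1)}$. The averages $\E_x$, $\E_y$ and all norms of functions refer to the uniform distribution. For $g=(g_1,\dots,g_k)$ with $g_i\in\F_2^{m+1}$, let $|g|$ be the number of nonzero $g_i$, and put
\beq
  \chi_g(x,y)\,=\,(-1)^{\sum_i\left[x_i^TU_{g_i}y_i+g_i\cdot(x_i'+y_i')\right]}\,.
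\eeq
Then $\chi_g\chi_{g'}=\chi_{g+g'}$, and for $g\neq0$ and every function $f(y)$,
\beq
  \E_x\chi_g\,=\,\E_y\chi_g\,=\,0\,, \hspace{10mm}
  \big\|\E_y\,\chi_g(\cdot,y)f(y)\big\|_2\,\le\,2^{-\ell|g|/2}\,\|f\|_2\,. \label{had}
\eeq
The first property comes from the primed variables. The second holds because each nonzero $g_i$ contributes a Hadamard matrix of order $2^\ell$.

Let $Z$ be the function $\chi_g$ in which every $g_i$ equals $(1,0)\in\F_2\times\F_2^m$. For $1\le s\le k$ and $\gamma\in\F_2^m$, let $\chi_{s,\gamma}$ be the one with $g_i=(0,\gamma)$ for $i\le s$ and $g_i=0$ for $i>s$. Thus $\chi_{s,\gamma}$ has $|g|=s$ when $\gamma\ne0$, while $Z\chi_{s,\gamma}$ has $|g|=k$ for every $\gamma$. The function $H_s=\epsilon\sum_\gamma\chi_{s,\gamma}$ takes only the values 0 and 1. The products $Z^j\prod_s\chi_{s,\gamma_s}$, $j\in\{0,1\}$, all have different $g$. By (\ref{had}), for fixed $x$ and uniform $y$ the variables $Z,H_1,\dots,H_k$ are therefore independent, with means $0,\epsilon,\dots,\epsilon$. Our state is (\ref{classical}) with $P=p/d^2$, where
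\beq
  p\,=\,\frac1k\sum_{w=0}^{k-1}p_w\,, \hspace{8mm}
  p_w\,=\,(1+c_wZ)\prod_{s=1}^{w}\frac{1-H_s}{1-\epsilon}\,, \hspace{8mm}
  c_w\,=\,\sqrt{1-\theta^2r_w^2}\,. \label{state}
\eeq
Both marginals of $P$ are uniform. Under $P$, conditionally on any $x$ or on any $y$,
\beq
  Z\ \mbox{has mean}\ \ \bar c=\frac1k\sum_wc_w\,\ge\,1-\delta^2\,, \hspace{10mm}
  H_s\ \mbox{has mean}\ \ \frac{\epsilon s}{k}\,. \label{means}
\eeq

The idea is as follows. The component $p_w$ has a purification built from terms of Schmidt rank about $2^{L\pm r_w}$. The components overlap heavily, so for many copies the label $w$ costs only $O(1)$ ebits per copy. For a single copy, the first condition in (\ref{means}) rewards large values of $r_w$ and the second limits their weight. Together they force a good purification to spread over all the scales, and this spreading costs $\log k$ ebits.

\vspace{2mm}
First we prove the upper bounds. Put $\alpha_\pm=\sqrt{(1\pm\theta r_w)/2}$ and
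\beq
  v_w\,=\,(-1)^{\sum_{i\le w}x_i^TVy_i}\,(\alpha_++\alpha_-Z)\prod_{s=1}^w\frac{1-H_s}{\sqrt{1-\epsilon}}\,, \hspace{7mm}
  |\Psi_w\ra\,=\,\frac1d\sum_{x,y}v_w(x,y)\,|xx\ra_{AA'}|yy\ra_{BB'}\,.
\eeq
Since $v_w^2=p_w$, the vector $\Psi_w$ purifies the classical state with distribution $p_w/d^2$. Expanding each $H_s$ writes $\Psi_w$ as a superposition of states that are orthonormal by (\ref{had}).

A sign matrix $(-1)^{x^TUy}$ has real rank $2^{{\rm rank}\,U}$. By Lemma 1, the terms containing $\alpha_+$ have Schmidt rank at most $2^{w\ell/2}=2^{L-r_w}$. The terms containing $\alpha_-$ have Schmidt rank at most $2^{w\ell/2+(k-w)\ell}=2^{L+r_w}$. The squared coefficients of one factor $(1-H_s)/\sqrt{1-\epsilon}$ are $1-\epsilon$ and $2^m-1$ equal numbers with sum $\epsilon$, so their entropy is at most $\epsilon(2m+\log e)$. For $k\ge64$ we have $k\epsilon(2m+\log e)\le(4\log k+\log e)/k<0.4$. Lemma 2 gives
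\beq
  S(\Psi_w)\,\le\,L-\theta r_w^2+1.4\,, \hspace{10mm}
  \bar S\,\equiv\,\frac1k\sum_wS(\Psi_w)\,\le\,E_0+1.4\,.
\eeq
The state $k^{-1/2}\sum_w|w\ra|w\ra|\Psi_w\ra$, with one label on each side, purifies $\rho$. Hence $E_P(\rho)\le\bar S+\log k$.

For $n$ copies we use the covering argument of Wyner \cite{wyner}, in the way of Chen and Winter \cite{cw}. Draw $3^n$ independent uniform strings $(w_1,\dots,w_n)$, and let $\tilde p$ be the mean of the corresponding densities $p_{w_1}\otimes\cdots\otimes p_{w_n}$. Since $\|p_w\|_2^2\le\max p_w\le2.1$, the expectation of $\|\tilde p-p^{\otimes n}\|_2^2$ is at most $(2.1/3)^n$. Superposing the states $\Psi_{w_1}\otimes\cdots\otimes\Psi_{w_n}$ with $3^n$ orthogonal labels on each side purifies the state with density $\tilde p$.

By Markov's inequality and the law of large numbers, we can fix the strings so that $\|\tilde p-p^{\otimes n}\|_1\to0$ and this purification has entanglement $n\log3+n\bar S+o(n)$. Uhlmann's theorem \cite{uhlmann} gives a purification of $\rho^{\otimes n}$ in the same space at distance $o(1)$. Each side has dimension $(3d^2)^n$, so by Fannes' inequality \cite{fannes} the entanglement changes by $o(n)$. Thus $E_P^\infty(\rho)\le\bar S+\log3<E_0+3$.

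\vspace{2mm}
Next we prove the lower bound. Let $|\psi\ra=\sum_i\sqrt{\lambda_i}\,|i\ra_{AA'}|i\ra_{BB'}$, with all $\lambda_i>0$, be any purification of $\rho$. We may assume $S(\psi)\le E_0+\log k$. Give the index $i$ the {\it scale}
\beq
  R_i\,=\,\min\{\lfloor\log(1/\lambda_i)\rfloor,\,3L\}-L\ \in\ \{-L,\dots,2L\}\,,
\eeq
and let $R$ be the scale of an index drawn with probabilities $\lambda_i$. Then
\beq
  S(\psi)\,\ge\,L+\E R\,, \hspace{10mm}\mbox{so that}\hspace{10mm} \E R\,\le\,\log k\,. \label{SR}
\eeq
Write $\psi=\sum_a\psi_a$, where $\psi_a$ collects the Schmidt terms of scale $a$. Let $M_x=|x\ra\la x|_A$ and $N_y=|y\ra\la y|_B$, and regard functions of $(x,y)$ as diagonal operators on $AB$. For fixed $x$ the vectors $M_x\psi_a$ have orthogonal supports on $BB'$. Hence $\mu(a|x)=d\,\|M_x\psi_a\|^2$ is a probability distribution, and its average over $x$ is the law of $R$. Define $\nu(a|y)=d\,\|N_y\psi_a\|^2$ likewise, and put
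\beq
  G_{ab}=\E_x\,\mu(a|x)\mu(b|x)\,, \hspace{7mm} G'_{ab}=\E_y\,\nu(a|y)\nu(b|y)\,, \hspace{7mm}
  K_{ab}=\sqrt{G_{ab}G'_{ab}}\,.
\eeq
Both $G$ and $G'$ sum to 1, so $\sum_{a,b}K_{ab}\le1$. The argument has four steps.

\vspace{2mm}\noindent{\it Step 1: low scales cannot produce a correlation with large $|g|$.} We claim that for $g\ne0$ and $a,b<2L$,
\beq
  \E_x\,\big|\,d\,\la\psi_a|M_x\chi_g|\psi_b\ra\big|\,\le\,2^{\,1+r_{|g|}+(a+b)/2}\,K_{ab}\,. \label{cross}
\eeq
Put $u_{ij}(x)=d\la i|M_x|j\ra$ and $u'_{ij}(y)=d\la i|N_y|j\ra$. With sums over $R_i=a$ and $R_j=b$,
\beq
  d\,\la\psi_a|M_x\chi_g|\psi_b\ra\,=\,\sum_{i,j}\sqrt{\lambda_i\lambda_j}\;u_{ij}(x)\;\E_y\,\chi_g(x,y)\,u'_{ij}(y)\,.
\eeq
Because $a,b<2L$, we have $\sqrt{\lambda_i\lambda_j}\le2^{1+L+(a+b)/2}\lambda_i\lambda_j$. By (\ref{had}), the left side of (\ref{cross}) is then at most
\beq
  2^{\,1+r_{|g|}+(a+b)/2}\,\sum_{i,j}\lambda_i\lambda_j\,\|u_{ij}\|_2\,\|u'_{ij}\|_2\,.
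\eeq
Positivity of $M_x$ gives $|u_{ij}|^2\le u_{ii}u_{jj}$. Also $\sum_{R_i=a}\lambda_iu_{ii}(x)=\mu(a|x)$. Therefore $\sum_{i,j}\lambda_i\lambda_j\|u_{ij}\|_2^2\le G_{ab}$, and the same holds for $u'$ and $G'$. The Cauchy--Schwarz inequality yields (\ref{cross}).

\vspace{2mm}\noindent{\it Step 2: spreading over scales costs entropy.} For an integer $0\le J<L$ define
\beq
  Q_J\,=\sum_{|a+b|\le J}K_{ab}\,, \hspace{10mm} \kappa_J\,=\,16\cdot2^{-J/4}+4\cdot2^{J/4}\,Q_J\,.
\eeq
We claim that
\beq
  S(\psi)\,\ge\,E_0+\frac\theta2\,(\sigma^2-\E R^2)-2\log\kappa_J-O^*(\ell^{-1/2})\,. \label{interp}
\eeq
Consider the entire function
\beq
  F(z)\,=\,\sum_{a,b}\la\psi_a|Z|\psi_b\ra\;e^{\theta(a+b)/2}\;2^{-z(a+b)}\,,
\eeq
which is bounded on the strip $0\le{\rm Re}\,z\le1/4$. At $z_0=\theta/(2\ln2)$ it equals $\la\psi|Z|\psi\ra=\bar c$. On ${\rm Re}\,z=0$ it is a matrix element of the unitary $Z$ between two vectors of squared norm $\Phi=\E\,e^{\theta R}$, so $|F|\le\Phi$ there.

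On ${\rm Re}\,z=1/4$ we bound $e^{\theta(a+b)/2}$ by $e^{2\delta}\le2$, and estimate the rest of the sum according to $j=a+b$. For each $j$ we have $\sum_{a+b=j}\|\psi_a\|\|\psi_b\|\le1$, so the terms with $j>J$ contribute at most $\sum_{j>J}2^{-j/4}\le6\cdot2^{-J/4}$. If $j\le J<L$, then $a,b<2L$, and (\ref{cross}) with $r_k=0$ gives $2^{-j/4}|\la\psi_a|Z|\psi_b\ra|\le2\cdot2^{j/4}K_{ab}$. These terms contribute at most $2\cdot2^{-J/4}+2\cdot2^{J/4}Q_J$. Hence $|F|\le\kappa_J$ on this line.

Hadamard's three-lines theorem gives $\bar c\le\Phi^{1-4z_0}\kappa_J^{4z_0}$, that is,
\beq
  \ln\bar c\,\le\,(1-4z_0)\ln\Phi+2\theta\log\kappa_J\,. \label{three}
\eeq
Since $\theta r_w\le\delta$ and $|\theta R|\le2\delta$, we have $|\ln\Phi|\le2\delta$ and
\beq
  \ln\bar c\,\ge\,-\frac{\theta^2\sigma^2}{2}-O(\delta^4)\,, \hspace{10mm}
  \ln\Phi\,\le\,\Phi-1\,\le\,\theta\,\E R+\frac{\theta^2}{2}\E R^2+O(\delta^3)\,.
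\eeq
Insert these in (\ref{three}), divide by $\theta$ and use (\ref{SR}). The error is $O(L\delta^2+\delta)=O^*(\ell^{-1/2})$, which proves (\ref{interp}).

\vspace{2mm}\noindent{\it Step 3: the functions $H_s$ limit the weight of the outer scales.} Let $R^*$ be uniform on the $2k$ points $\pm r_0,\dots,\pm r_{k-1}$. For $0\le t<2L$ define the tails
\beq
  T_-=\sum_{a<-t}\mu(a|x)\,, \hspace{8mm} T_+=\sum_{a>t}\mu(a|x)\,, \hspace{8mm}
  T_*=\Pr(R^*<-t)=\Pr(R^*>t)\,.
\eeq
Let ``av'' denote the average over uniform $x$ and uniform $t\in[0,2L)$. We claim that
\beq
  \av|T_+-T_-|\,\lesssim\,\delta\,, \hspace{10mm} \av\,(T_--T_*)^+\,\lesssim\,\sqrt\delta\,, \label{tails}
\eeq
where $u^+=\max\{u,0\}$.

Fix $x$ and $t$. The unit vector $\xi=\sqrt d\,M_x\psi$ satisfies $\|Z\xi-\xi\|\le\sqrt2\,\delta$ by (\ref{means}). It is the orthogonal sum of the vectors $\sqrt d\,M_x\psi_a$. Let $\phi$, $\phi'$ and $\phi''$ be the parts of this sum with $a<-t-2\log\ell$, with $a\le t$, and with $a>t$, respectively. Then $\xi=\phi'+\phi''$ and $\|\phi''\|^2=T_+$. Put $T_0=\|\phi\|^2=\la\phi|\xi\ra$. We have $T_0\le T_-$ and, by (\ref{SR}),
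\beq
  \av\,(T_--T_0)\,\le\,\frac{\log\ell}{L}\,\lesssim\,\delta\,, \hspace{10mm}
  \av\,(T_+-T_-)\,=\,\frac{\E R}{2L}\,\lesssim\,\delta\,. \label{shift}
\eeq

For $t<L$, choose $s\in\{1,\dots,k\}$ with $r_s\le t<r_{s-1}$, so that $T_*=s/(2k)$. Let $\zeta$ be $\delta$ plus the largest modulus among the numbers
\beq
  \la\phi|Z\chi_{s,\gamma}|\phi'\ra\,,\quad\la\phi|Z\chi_{s,\gamma}|\phi\ra\quad(\mbox{all }\gamma)\,, \hspace{10mm}
  \la\phi|\chi_{s,\gamma}|\phi\ra\quad(\gamma\ne0)\,.
\eeq
Every pair of scales occurring in them has $a,b<2L$ and $r_{|g|}+(a+b)/2\le-\log\ell$. By (\ref{cross}), each of these fewer than $3/\epsilon$ numbers has mean modulus at most $2/\ell$ over $x$. For $t\ge L$ we have $\phi=0$ and put $\zeta=\delta$. Thus $\av\zeta\lesssim\delta$.

Now $\la\phi|Z|\phi''\ra=\la\phi|Z|\xi\ra-\la\phi|Z|\phi'\ra=T_0+O(\zeta)$. So $\eta=\|Z\phi-\phi''\|$ obeys
\beq
  \eta^2\,=\,T_+-T_0+O(\zeta)\,. \label{eta}
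\eeq
With (\ref{shift}) this gives $\av\eta^2\lesssim\delta$, hence $\av\eta\lesssim\sqrt\delta$. Using (\ref{eta}) again, $\av|T_+-T_0|\lesssim\delta$, and the first part of (\ref{tails}) follows.

For the second part let $t<L$, since $T_-=0$ otherwise. For $\gamma\ne0$,
\beq
  \la\phi|\chi_{s,\gamma}|\xi\ra\,=\,\la\phi|\chi_{s,\gamma}Z|\xi\ra+O(\zeta)
  \,=\,\la\phi|\chi_{s,\gamma}Z|\phi''\ra+O(\zeta)
  \,=\,\la\phi|\chi_{s,\gamma}|\phi\ra+O(\zeta+\eta)\,,
\eeq
and the last expression is $O(\zeta+\eta)$. Hence $\la\phi|H_s|\xi\ra=\epsilon T_0+O(\zeta+\eta)$. For $\tilde\phi=\phi+Z\phi$ we obtain
\beq
  \la\tilde\phi|H_s|\xi\ra=2\epsilon T_0+O(\zeta+\eta)\,, \hspace{7mm}
  \la\tilde\phi|H_s|\tilde\phi\ra=2\epsilon T_0+O(\zeta)\,, \hspace{7mm}
  \la\xi|H_s|\xi\ra=2\epsilon T_*\,,
\eeq
the last equality being (\ref{means}). Since $H_s$ is a projector,
\beq
  0\,\le\,\la\xi-\tilde\phi|H_s|\xi-\tilde\phi\ra\,=\,2\epsilon\,(T_*-T_0)+O(\zeta+\eta)\,.
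\eeq
So $\av(T_0-T_*)^+\lesssim\sqrt\delta$, and (\ref{shift}) completes the proof of (\ref{tails}).

\vspace{2mm}\noindent{\it Step 4: the scales are spread.} Integrating the tails gives $\E R^2=4L\av[t(T_-+T_+)]$ and $\sigma^2=8L\av[tT_*]$. Put $D=8L\av[t(T_*-T_-)^+]\ge0$. By (\ref{tails}), $\sigma^2-\E R^2\ge D-O^*(L^2\sqrt\delta)$. Since $\theta L^2\sqrt\delta\lesssim\ell^{-1/8}$, the bound (\ref{interp}) becomes
\beq
  S(\psi)\,\ge\,E_0+\frac{\theta D}{2}-2\log\kappa_J-O^*(\ell^{-1/8})\,. \label{final}
\eeq

We use (\ref{final}) twice. First take $J=0$. Then $\kappa_0\le20$, and $S(\psi)\le E_0+\log k$ forces $\theta D\lesssim1$. This means $\av[t(T_*-T_-)^+]\lesssim\ell^{3/4}$. Treating $t<\ell^{7/8}$ and $t\ge\ell^{7/8}$ separately, we get $\av(T_*-T_-)^+\lesssim\ell^{-1/8}$. Together with (\ref{tails}),
\beq
  \E_xW(x)\,\lesssim\,\ell^{7/8}\,, \hspace{10mm}
  W(x)\,\equiv\,\int_0^{2L}\big(|T_--T_*|+|T_+-T_*|\big)\,dt\,.
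\eeq

Here $W(x)$ is the $L^1$ distance between the distribution functions of $\mu(\cdot|x)$ and of $R^*$. The quantile coupling of these two laws therefore has mean distance $W(x)$. Let $I$ be an interval of length at most $\ell/8$. The points $\pm r_w$ are at least $\ell/2$ apart, so at most one of them lies within $\ell/8$ of $I$. Markov's inequality gives $\mu(I|x)\le1/(2k)+8W(x)/\ell$. Taking $I=[-a-m,-a+m]$, we find
\beq
  \sum_{|a+b|\le m}G_{ab}\,\le\,\frac1{2k}+O^*(\ell^{-1/8})\,\le\,\frac1k\,.
\eeq
The facts (\ref{had}) and (\ref{means}) also hold with $x$ and $y$ exchanged, so the same argument gives the same bound for $G'$. By the Cauchy--Schwarz inequality $Q_m\le1/k$. As $k^2\le2^m<2k^2$, it follows that $\kappa_m\le21/\sqrt k$. Now (\ref{final}) with $J=m$ gives
\beq
  S(\psi)\,\ge\,E_0+\log k-2\log21-\frac1{2k}\,\ge\,E_0+\log k-9\,.
\eeq
This completes the proof of the theorem.

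\vspace{2mm}
In summary, we have determined, to within a constant, the entanglement needed to purify the classical density matrices (\ref{state}). It exceeds the amount needed per copy for many copies by at least $\log k-12$ ebits. The gap we prove is of order $\log\log d$ and is a vanishing fraction of $E_P$. We do not know whether an unbounded gap can be a fixed fraction of $E_P$. Our states are large, so the conjectured additivity for classical two-qubit states \cite{nk} is not affected.

\vspace{5mm} {\bf \Large Acknowledgments} \vspace{2mm}

Several ingredients come from earlier work. The bound on $E_P^\infty$ is a classical case of the ensemble bound of \cite{cw}. Purifications with signed amplitudes are used in \cite{nk}. Splitting an inner product into two parts to halve its cost is known from the study of positive semidefinite rank \cite{psd}. Deriving an entropy bound by interpolation follows the proofs of entropic uncertainty relations \cite{unc}. When the resource is shared randomness, gaps between one-copy and asymptotic costs are known \cite{common}, but those lower bounds do not apply to entanglement.

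\vspace{5mm} {\bf \Large Appendix} \vspace{2mm}

Here we prove the two lemmas, and then draw two consequences for the quantification problem of \cite{zhou}.

\vspace{2mm}\noindent{\it Proof of Lemma 1.} We use the standard spinor representation of a Clifford algebra in characteristic 2. Let $\F$ be the field with $2^{m+1}$ elements, with basis $b_1,\dots,b_{m+1}$ over $\F_2$. On $(\F^2)^{\otimes(m+1)}$, let $\tau_j^+$ and $\tau_j^-$ act on the $j$th factor as $|1\ra\la0|$ and $|0\ra\la1|$. Put
\beq
  V=\sum_jb_j\tau_j^+\,, \hspace{7mm} U_h=\sum_jh_j\,(b_j\tau_j^++\tau_j^-)\,, \hspace{7mm}
  V+U_h=\sum_{j:\,h_j=0}b_j\tau_j^++\sum_{j:\,h_j=1}\tau_j^-\,.
\eeq
Operators on different factors commute, so in characteristic 2 the cross terms of a square cancel. Thus $U_h^2$ is the scalar $\sum_jh_jb_j$, which is nonzero for $h\ne0$. Also $(V+U_h)^2=0$, so the image of $V+U_h$ lies in its kernel and has at most half the full dimension. Over $\F_2$ the space has dimension $(m+1)2^{m+1}$, and direct sums give every multiple of this number. \hfill$\square$

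\vspace{2mm}\noindent{\it Proof of Lemma 2.} Discard the terms with $v_j=0$, and order the rest so that $u_j=n_j/|v_j|^2$ is nondecreasing. Let $\Pi_j$ project onto the sum of the supports of $\psi_1,\dots,\psi_j$ on the first party's side, with $\Pi_0=0$. Put $q_j=\|(\Pi_j-\Pi_{j-1})\psi\|^2$. The operator $\omega=\sum_j(\Pi_j-\Pi_{j-1})/u_j$ has trace at most $\sum_jn_j/u_j=1$. Positivity of the relative entropy with respect to $\omega$ gives $S(\psi)\le\sum_jq_j\log u_j$. By orthonormality,
\beq
  \sum_{i>j}q_i\,=\,\Big\|(1-\Pi_j)\sum_{i>j}v_i\psi_i\Big\|^2\,\le\,\sum_{i>j}|v_i|^2\,.
\eeq
Summation by parts now gives $\sum_jq_j\log u_j\le\sum_j|v_j|^2\log u_j$. \hfill$\square$

\vspace{2mm}
The first consequence is that two copies already show an unbounded violation. With $e_j=E_P(\rho^{\otimes2^j})$, telescoping gives
\beq
  E_P(\rho)-E_P^\infty(\rho)\,=\,\sum_{j\ge0}2^{-j-1}\,(2e_j-e_{j+1})\,.
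\eeq
The weights $2^{-j-1}$ sum to 1. So for some $j$, which this argument does not identify, the classical state $\rho'=\rho^{\otimes2^j}$ satisfies $E_P(\rho'\otimes\rho')\le2E_P(\rho')-(\log k-12)$.

The second consequence is that no additive formula can approximate $E_P$ within a constant, even on classical states. Suppose that $f(\rho^{\otimes n})=nf(\rho)$ and $|f-E_P|\le C$ on all classical states. Applying the inequality to $\rho^{\otimes n}$ and dividing by $n$ gives $f=E_P^\infty$ on these states. Then $E_P-E_P^\infty\le C$, which contradicts the theorem for large $k$. In \cite{zhou} a measure was sought from the Gram matrix $X$ of the blocks $\la A_i|\rho_{AB}|A_{i'}\ra$. This matrix is multiplicative under tensor products, so every R\'enyi entropy of $X/{\rm tr}X$ is additive, and so is $\log{\rm tr}X$. No linear combination of these quantities can therefore give the entanglement of purification up to a bounded error.

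\end{document}
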